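\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\,\mathrm{d}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}

\title{\scshape A short proof of well-posedness for a regularised Dean--Kawasaki model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularised Dean--Kawasaki model of Cornalba, Shardlow and Zimmer is a stochastic wave equation for weakly interacting particles, with a quadratic drift and a square-root noise coefficient. We give a short, self-contained proof of their high-probability existence and uniqueness theorem. Both nonlinearities are Lipschitz on one closed convex set. After projection onto this set, a single contraction estimate gives existence, uniqueness and the small-noise bound. The proof covers $N$ particles of width $\ep$ with $N\ep^{\theta}=1$, for every $\theta>3$. A separate supplement extends the result to every $\theta>1$.
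\end{abstract}

\section{Introduction}

Density fluctuations in a finite system of Langevin particles are commonly modelled by the Dean--Kawasaki equation~\cite{Dean,Kawasaki}. Its noise is proportional to the square root of the density, and is so singular that the purely diffusive equation has only atomic solutions~\cite{KLR}. Function-valued solutions therefore call for a regularisation.

For particles with inertia, Cornalba, Shardlow and Zimmer obtained one by giving each of the $N$ particles a width $\ep$. They treated independent particles in~\cite{CSZ19} and weakly interacting ones in~\cite{CSZ20}. In the latter case, the density $\rho$ and the momentum density $j$ are governed by
\begin{equation}\label{e:model}
\left\{
\begin{aligned}
\partial_t\rho&=-\partial_xj,\\
\partial_tj&=-\gamma j-\frac{\sigma^2}{2\gamma}\,\partial_x\rho-(W'\ast\rho)\,\rho+\frac{\sigma}{\sqrt N}\sqrt{\rho}\;\xi_\ep,
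\end{aligned}
\right.
\end{equation}
where $\gamma,\sigma>0$, $W$ is the interaction potential, and $\xi_\ep$ is white in time and correlated in space on the scale $\ep$. There is no maximum principle to keep $\rho$ away from the singularity of the square root. The drift is superlinear, and the noise becomes rough as $\ep\to0$. Nevertheless, \cite[Theorem~4.4]{CSZ20} states that~\eqref{e:model} has a unique $H^1\times H^1$-valued mild solution with probability close to one, if $N\ep^\theta=1$ and both $\theta$ and $N$ are large.

The proof in~\cite{CSZ20} smooths the square root and applies the local existence theory of Tappe~\cite{Tappe}, importing the analysis of the semigroup and of the noise from~\cite{CSZ19}. It then compares the stopped solution with the noise-free one. It requires $\theta>7$. The same scheme is refined in~\cite{CSZ21}, where fractional Sobolev spaces and sharp bounds on Bessel functions give $\theta>2d$ in dimension $d$; see also~\cite{CS23}. We know of no other proofs.

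The purpose of this paper is to give a simpler one. We keep from~\cite{CSZ19,CSZ20} the idea of staying close to the noise-free solution, and we use three observations. Firstly, the states with $\rho\ge\delta$ and norm at most $k$ form a convex set, so one projection removes both the singularity and the superlinear growth. Secondly, the contraction which constructs the solution already bounds its distance from the noise-free solution, so no separate comparison argument is needed. Thirdly, the size of the noise is determined by the covariance kernel and its second derivative at the origin, so no eigenvalue has to be estimated. The origins of the individual tools are given in Subsection~\ref{ss:outline}.

\subsection{The model on a one-dimensional torus}\label{ss:model}

Let $\T:=\R/2\pi\mathbb{Z}$, $W\in C^2(\T)$ and $\ep\in(0,1]$. For a function $u$ on $\T$, with values in $\R$ or in a Hilbert space, we write $\|u\|^2:=\int_\T(|u|^2+|u'|^2)\m x$. The state space is $\W:=H^1(\T)\times H^1(\T)$. We identify a sequence in $\ell^2(\W)$ with an $H^1$-function taking values in $\ell^2\times\ell^2$; this preserves the norm. From $\max|u|^2\le\frac1{2\pi}\int_\T|u|^2+\int_\T|u||u'|$ and the product rule, we have
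\begin{equation}\label{e:alg}
\|u\|_\infty\le\|u\|,\qquad \|gu\|\le2\|g\|\,\|u\|\quad\text{for scalar }g.
\end{equation}

The noise is $\xi_\ep=Q^{1/2}\xi$, where $\xi$ is space-time white noise and $Q$ is convolution with the von Mises probability density
\begin{equation}\label{e:w}
w(x)=w(0)\exp\bigl(-\ep^{-2}\sin^2(x/2)\bigr),
\end{equation}
which is called $w_{\sqrt2\ep}$ in~\cite{CSZ20}. Write $w(x)=\sum_{n\in\mathbb{Z}}a_ne^{inx}$. Since $w$ is a positive multiple of $\exp(\cos x/(2\ep^2))$, expanding the exponential shows that $a_n=a_{-n}\ge0$. The operator $Q^{1/2}$ maps the orthonormal basis $(2\pi)^{-1/2}(\cos nx+\sin nx)$ of $L^2(\T)$ to the sequence
\[
f=(f_n)_{n\in\mathbb{Z}},\qquad f_n(x):=\sqrt{a_n}\,(\cos nx+\sin nx).
\]
Hence $\xi_\ep=\sum_nf_n\dot\beta_n$, for independent Brownian motions $\beta_n$ on a filtered probability space satisfying the usual conditions. We abbreviate $\sum_n\int G_n\m\beta_n$ to $\int G\m\beta$.

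For $X=(\rho,j)$ and $c:=\sigma/\sqrt{2\gamma}$, set
\[
AX:=(-j',\,-\gamma j-c^2\rho'),\qquad
\alpha(X):=\bigl(0,\,-(W'\ast\rho)\rho\bigr),\qquad
B(X):=\frac{\sigma}{\sqrt N}\bigl(0,\sqrt\rho\,f\bigr).
\]
Let $S$ be the semigroup generated by $A$ (Lemma~\ref{l:group}), and fix $X_0\in\W$ and $T>0$. A \emph{local mild solution} $(X,\tau)$ to~\eqref{e:model} consists of a stopping time $\tau\le T$ and a continuous adapted $\W$-valued process $X$ on $[0,\tau]$ such that, almost surely, $\rho\ge0$, $\int_0^\tau\|B(X(s))\|^2\m s<\infty$, and
\begin{equation}\label{e:mild}
X(t)=S(t)X_0+\int_0^tS(t-s)\alpha(X(s))\m s+\int_0^tS(t-s)B(X(s))\m\beta(s),\qquad t\le\tau.
\end{equation}
The integrands are set to zero after $\tau$. We say that $X$ solves~\eqref{e:model} \emph{up to time $T$ on an event $F$} if $\tau=T$ on $F$. The \emph{noise-free equation} is~\eqref{e:mild} with $B$ replaced by $0$.

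\begin{rem}
The torus is said to have length one in~\cite{CSZ20}, but the kernel used there has period $2\pi$. We follow the kernel, in agreement with~\cite{CSZ19,CSZ21}. Rescaling both to another length changes only constants.
\end{rem}

\subsection{Outline of the paper}\label{ss:outline}

Section~\ref{s:prelim} contains three auxiliary results. Subsection~\ref{ss:group} shows that $S$ is a group, which turns stochastic convolutions into ordinary It\^o integrals. This is the simplest case of the dilation argument of Hausenblas and Seidler~\cite{HS}, and of the moving frame of Filipovi\'c, Tappe and Teichmann~\cite{FTT}.

Subsection~\ref{ss:coeff} bounds $\alpha$ and $B$. We measure the noise by the sums $\sum_nf_n^2$ and $\sum_n(f_n')^2$, as Fehrman and Gess~\cite{FG} do for the overdamped equation. The resulting order $\ep^{-3}$ is the one obtained from Bessel functions in~\cite{CSZ21}.

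Subsection~\ref{ss:fixed} contains the fixed point argument, set in an exponentially weighted norm of Bielecki type~\cite{Bielecki}. Truncating coefficients by a retraction is a standard device: radial retractions are used in~\cite{Tappe,CSZ20}, and nearest-point projections onto balls of a stronger norm are used by Klioba~\cite{Klioba}. Here the lower bound on the density is made part of the convex set.

In Section~\ref{s:main} we deduce the main result, Theorem~\ref{t:main}, which is~\cite[Theorem~4.4]{CSZ20} for every $\theta>3$. No result from the papers above is used. Besides Banach's fixed point theorem, we rely on two textbook facts. The nearest-point projection onto a non-empty closed convex subset of a Hilbert space is $1$-Lipschitz~\cite[Proposition~5.3]{Brezis}. For a predictable, square-integrable, $\ell^2(\W)$-valued process $G$, the integral $\int G\m\beta$ is a continuous martingale, and Doob's inequality and the It\^o isometry~\cite[Chapters~3 and~4]{DPZ} give
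\begin{equation}\label{e:doob}
\E\sup_{s\le t}\Bigl\|\int_0^sG\m\beta\Bigr\|^2\le4\int_0^t\E\|G(s)\|^2\m s.
\end{equation}

Section~\ref{s:scaling} is a supplement and plays no part in the proof of Theorem~\ref{t:main}. It shows that a different convex set gives existence and uniqueness for every $\theta>1$.

Throughout, $C$ denotes a constant which may change from line to line but does not depend on $N$ or $\ep$.

\section{Preliminary results}\label{s:prelim}

\subsection{The wave group}\label{ss:group}

\begin{lemma}\label{l:group}
The operator $A$ generates a strongly continuous group $\{S(t)\}_{t\in\R}$ on $\W$, with operator norms at most $\max\{c,c^{-1}\}e^{\gamma|t|}$.
\end{lemma}

\begin{proof}
On the $n$-th Fourier mode, the equation $\dot X=AX$ reads $\dot\rho_n=-inj_n$, $\dot j_n=-\gamma j_n-inc^2\rho_n$. The energy $e_n:=c^2|\rho_n|^2+|j_n|^2$ satisfies $\dot e_n=-2\gamma|j_n|^2$, so $e_n(t)\le e^{2\gamma|t|}e_n(0)$ for all $t\in\R$. Define $S(t)$ mode by mode. Summing over $n$ with weights $1+n^2$ gives the bound. Strong continuity holds on trigonometric polynomials, and hence on $\W$ by density.
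\end{proof}

In particular, the last term of~\eqref{e:mild} equals $S(t)\int_0^tS(-s)B(X(s))\m\beta(s)$. We always take this continuous version. It also shows that asking solutions to have continuous paths is no restriction.

\subsection{Estimates for the coefficients}\label{ss:coeff}

For $\delta,k>0$, consider the bounded, closed and convex set
\[
K_{\delta,k}:=\bigl\{X=(\rho,j)\in\W:\ \min\rho\ge\delta,\ \|X\|\le k\bigr\}.
\]

\begin{lemma}\label{l:coeff}
There is $C=C(\delta,k,\sigma,W)$ such that, on $K_{\delta,k}$, the map $\alpha$ is $C$-Lipschitz, and both the norm and the Lipschitz constant of $B$ are at most $C(N\ep^3)^{-1/2}$.
\end{lemma}

\begin{proof}
The claim for $\alpha$ follows from~\eqref{e:alg} and $\|W'\ast u\|\le\|W'\|_{L^1}\|u\|$, which show that the bilinear map $(u,v)\mapsto(W'\ast u)v$ is bounded on $H^1$.

Let $\rho,\ov\rho$ be the densities of two elements of $K_{\delta,k}$, and put $g:=\sqrt\rho+\sqrt{\ov\rho}\ge2\sqrt\delta$. Comparing functions and derivatives pointwise gives $\|\sqrt\rho\|\le\delta^{-1/2}\|\rho\|$ and $\|1/g\|\le\|g\|/(4\delta)$. Since $\sqrt\rho-\sqrt{\ov\rho}=(\rho-\ov\rho)/g$, we deduce from~\eqref{e:alg} that
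\begin{equation}\label{e:sqrt}
\|\sqrt\rho\|\le k\delta^{-1/2},\qquad\|\sqrt\rho-\sqrt{\ov\rho}\|\le k\delta^{-3/2}\|\rho-\ov\rho\|.
\end{equation}

It remains to bound $f$. In the sums $\sum_nf_n^2$ and $\sum_n(f_n')^2$, the mixed terms for $n$ and $-n$ cancel. Therefore, for every $x\in\T$,
\begin{equation}\label{e:f}
|f(x)|^2=\sum_na_n=w(0),\qquad|f'(x)|^2=\sum_nn^2a_n=-w''(0)=\frac{w(0)}{2\ep^2}.
\end{equation}
By~\eqref{e:w}, we have $1\ge\int_{-\ep}^{\ep}w\ge2\ep e^{-1/4}w(0)$. Thus $w(0)\le\ep^{-1}$ and $\|f\|^2\le3\pi\ep^{-3}$. Together with~\eqref{e:alg} and~\eqref{e:sqrt}, this proves the claims for $B$.
\end{proof}

\subsection{A fixed point argument on convex sets}\label{ss:fixed}

\begin{prop}\label{p:fixed}
Let $T,L>0$. Let $K\subset\W$ be a bounded closed convex set, with $X_0\in\inte K$, on which $\alpha$ and $B$ are defined and $L$-Lipschitz. There is a continuous adapted $\W$-valued process $X$ on $[0,T]$ such that the following statements hold with $\tau:=T\wedge\inf\{t:X(t)\notin\inte K\}$.
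\begin{itemize}
\item[(a)] The pair $(X,\tau)$ is a local mild solution to~\eqref{e:model}.
\item[(b)] Every local mild solution $(\ov X,\ov\tau)$ agrees with $X$ on $[0,\tau\wedge\ov\tau]$, almost surely.
\item[(c)] If $Z\in C([0,T];K)$ solves the noise-free equation, then
\[
\E\sup_{t\le T}\|X(t)-Z(t)\|^2\le C(L,T,\gamma,\sigma)\int_0^T\|B(Z(s))\|^2\m s.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $M$ bound the operator norm of $S(t)$ for $|t|\le T$, and put $\lambda:=8M^4L^2(T+4)$. Let $\cE$ be the Banach space of continuous adapted $\W$-valued processes on $[0,T]$ for which
\[
\|Y\|_{\cE}^2:=\sup_{t\le T}\,e^{-\lambda t}\,\E\sup_{s\le t}\|Y(s)\|^2<\infty.
\]
With $\Pi$ the nearest-point projection of $\W$ onto $K$, define $\Phi\colon\cE\to\cE$ by
\[
\Phi(Y)(t):=S(t)\Bigl[X_0+\int_0^tS(-s)\,\alpha(\Pi Y(s))\m s+\int_0^tS(-s)\,B(\Pi Y(s))\m\beta(s)\Bigr].
\]
The maps $\alpha\circ\Pi$ and $B\circ\Pi$ are bounded and $L$-Lipschitz on the whole of $\W$. The Cauchy--Schwarz inequality and~\eqref{e:doob} give
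\[
\E\sup_{s\le t}\|\Phi(Y)(s)-\Phi(\ov Y)(s)\|^2\le2M^4L^2(T+4)\int_0^t\E\|Y(s)-\ov Y(s)\|^2\m s\le\frac{e^{\lambda t}}{4}\|Y-\ov Y\|_{\cE}^2.
\]
In other words,
\begin{equation}\label{e:contr}
\|\Phi(Y)-\Phi(\ov Y)\|_{\cE}\le\tfrac12\|Y-\ov Y\|_{\cE}.
\end{equation}
Let $X$ be the fixed point of $\Phi$.

(a) On $[0,\tau]$ we have $X\in K$, so $\Pi X=X$ and the identity $X=\Phi(X)$ is~\eqref{e:mild}.

(b) Let $\zeta:=\tau\wedge\ov\tau\wedge\inf\{t\le\ov\tau:\ov X(t)\notin\inte K\}$, and write $Y^\zeta:=Y(\cdot\wedge\zeta)$. Stopping does not increase $\|\cdot\|_{\cE}$, so $Y\mapsto\Phi(Y)^\zeta$ is a contraction by~\eqref{e:contr}. Both $X^\zeta$ and $\ov X{}^\zeta$ take values in $K$ and satisfy~\eqref{e:mild} up to $\zeta$. They are therefore fixed points of this contraction, and so they are equal. On the event $\{\zeta<\tau\wedge\ov\tau\}$ we have $X(\zeta)\in\inte K$ and $\ov X(\zeta)\notin\inte K$, so this event is null.

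(c) Since $\Pi Z=Z$, we have $\Phi(Z)(t)-Z(t)=S(t)\int_0^tS(-s)B(Z(s))\m\beta(s)$. By~\eqref{e:contr},
\[
\|X-Z\|_{\cE}\le\tfrac12\|X-Z\|_{\cE}+\|\Phi(Z)-Z\|_{\cE}.
\]
Hence $\|X-Z\|_{\cE}^2\le4\|\Phi(Z)-Z\|_{\cE}^2$, and~\eqref{e:doob} gives the claim with constant $16M^4e^{\lambda T}$.
\end{proof}

\section{Well-posedness of the regularised model}\label{s:main}

We work under the hypotheses of~\cite[Theorem~4.4]{CSZ20}.

\begin{ass}\label{a:data}
Let $0<\delta<c_1<c_2<k$. The initial datum $X_0=(\rho_0,j_0)\in\W$ is deterministic, with $\min\rho_0>c_1$ and $\|X_0\|<c_2$. The number $T>0$ is any time for which the noise-free equation has a solution $Z=(\rho_Z,j_Z)\in C([0,T];\W)$ satisfying
\begin{equation}\label{e:Z}
\min\rho_Z(t)>c_1,\qquad\|Z(t)\|<c_2,\qquad t\in[0,T].
\end{equation}
\end{ass}

Such a time exists for every such $X_0$. Indeed, Proposition~\ref{p:fixed} applies on $[0,1]$ with $K=K_{\delta,k}$ and with $B$ replaced by $0$. The fixed point is then a deterministic continuous path. It starts in the open subset of $K_{\delta,k}$ defined by~\eqref{e:Z}, and so stays there for a positive time.

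\begin{theorem}[Existence and uniqueness with high probability]\label{t:main}
Let Assumption~\ref{a:data} hold, and let $N\ep^\theta=1$ with $\theta>3$. For every $N$, there are a local mild solution $(X,\tau)$ to~\eqref{e:model} and an event $F$ with
\[
\PP(F)\ge1-\frac{C}{N\ep^3}=1-CN^{-(1-3/\theta)},
\]
on which $\tau=T$, and $\min\rho(t)>\delta$ and $\|X(t)\|<k$ for all $t\le T$. Every local mild solution $(\ov X,\ov\tau)$ agrees with $X$ on $[0,\tau\wedge\ov\tau]$, almost surely.

In particular, for each $\nu\in(0,1)$ and all sufficiently large $N$, system~\eqref{e:model} has a unique $\W$-valued mild solution up to time $T$ on an event of probability at least $1-\nu$.
\end{theorem}

\begin{proof}
As $N\ep^3\ge1$, Lemma~\ref{l:coeff} allows us to apply Proposition~\ref{p:fixed} to $K=K_{\delta,k}$ with $L$ independent of $N$. This gives $(X,\tau)$ and its uniqueness. Set
\begin{equation}\label{e:r}
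r:=\min\{c_1-\delta,\,k-c_2\},\qquad F:=\Bigl\{\sup_{t\le T}\|X(t)-Z(t)\|\le r\Bigr\}.
\end{equation}
On $F$, the bounds~\eqref{e:alg} and~\eqref{e:Z} give $\min\rho(t)>\delta$ and $\|X(t)\|<k$ for all $t\le T$, and so $\tau=T$. Chebyshev's inequality, Proposition~\ref{p:fixed}(c) and Lemma~\ref{l:coeff} give $1-\PP(F)\le Cr^{-2}(N\ep^3)^{-1}$.
\end{proof}

\begin{rem}
The proof evaluates $B$ only where $\rho\ge\delta$. It therefore applies unchanged if the square root is modified below $\delta$. In particular, $X$ coincides up to $\tau$ with the solution of the smoothed equation studied in~\cite{CSZ20}.
\end{rem}

\begin{rem}
Several steps of the proofs in~\cite{CSZ19,CSZ20,CSZ21} have disappeared. The identities~\eqref{e:f} take the place of the eigenvalue analysis of $Q$. The projection $\Pi$ takes the place of the smoothed square root and of the existence theory for locally Lipschitz coefficients. The triangle inequality in Proposition~\ref{p:fixed}(c) takes the place of the stopped Gronwall argument, which needed moments of order $q>2$ and a maximal inequality for stochastic convolutions. The Hille--Yosida theorem is not used. Neither is conservation of mass, which was already noted in~\cite{CSZ20} to be dispensable.
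\end{rem}

\section{Improving the scaling}\label{s:scaling}

The range $\theta\le2$ is outside the one-dimensional theory of~\cite{CSZ21}, where the limit $N\to\infty$ in this range is described as unknown. Proposition~\ref{p:fixed} leaves us free to choose $K$, and we now choose it using a norm of uniformly local type~\cite{Kato} on the scale $\ep$. The solution is still $\W$-valued, but we no longer claim that $\|X(t)\|<k$.

We need one more standard tool, the Burkholder--Davis--Gundy inequality~\cite[Theorem~4.36]{DPZ}. For $p\ge2$, a separable Hilbert space $H$ and a predictable $\ell^2(H)$-valued process $G$, it states that
\begin{equation}\label{e:bdg}
\E\sup_{t\le T}\Bigl\|\int_0^tG\m\beta\Bigr\|_H^p\le C_p\,\E\Bigl(\int_0^T\sum_n\|G_n(s)\|_H^2\m s\Bigr)^{p/2},
\end{equation}
with a constant depending only on $p$.

\begin{prop}\label{p:scaling}
Let Assumption~\ref{a:data} hold. For all $N\in\mathbb{N}$ and $\ep\in(0,1]$, there is a local mild solution $(X,\tau)$ to~\eqref{e:model}, unique in the sense of Theorem~\ref{t:main}, such that $\rho\ge\delta$ on $[0,\tau]$ and
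\begin{equation}\label{e:sup}
\PP(\tau<T)+\E\sup_{t\le\tau}\|X(t)-Z(t)\|_\infty^p\le C_p\,\ep^{-1}(N\ep)^{-p/2}\qquad\text{for all }p\ge2.
\end{equation}
If $N\ep^\theta=1$ with $\theta>1$, and $p>2/(\theta-1)$, then the right-hand side vanishes as $N\to\infty$.
\end{prop}

\begin{proof}
\emph{Choice of the convex set.} For arcs $I\subset\T$ of length $\ep$, define
\[
\|u\|_I^2:=\int_I\bigl(\ep^{-1}|u|^2+\ep|u'|^2\bigr)\m x,\qquad\|u\|_*:=\sup_I\|u\|_I.
\]
The norm $\|\cdot\|_*$ is invariant under translations. We have $\max_I|u|^2\le\ep^{-1}\int_I|u|^2+2\int_I|u||u'|\le2\|u\|_I^2$. With the product rule and~\eqref{e:alg}, this gives
\begin{equation}\label{e:star}
\|u\|_\infty\le2\|u\|_*,\qquad\|gu\|_*\le4\|g\|_*\|u\|_*,\qquad\|u\|_*\le2\|u\|.
\end{equation}
Cover $\T$ by $J:=\lceil2\pi/\ep\rceil$ equally spaced arcs $I_1,\dots,I_J$ of length $\ep$. Summing over them gives $\|u\|\le C\ep^{-1}\|u\|_*$. Consequently,
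\[
K_*:=\{X\in\W:\ \min\rho\ge\delta,\ \|X\|_*\le2k\}
\]
is a closed convex subset of $K_{\delta,k'}$ for some $k'=k'(\ep)$. With $r$ as in~\eqref{e:r}, the bounds~\eqref{e:Z} and~\eqref{e:star} show that $\|Y-Z(t)\|_*<r/2$ implies $Y\in\inte K_*$. Lemma~\ref{l:coeff} and Proposition~\ref{p:fixed}(a),(b) thus provide a unique local mild solution $(X,\tau)$ in $K_*$, and
\begin{equation}\label{e:exit}
\|X(\tau)-Z(\tau)\|_*\ge r/2\qquad\text{on }\{\tau<T\}.
\end{equation}

\emph{Bounds uniform in $\ep$.} Translation invariance gives $\|W'\ast u\|_*\le\|W'\|_{L^1}\|u\|_*$. As in Lemma~\ref{l:coeff}, we have $\|\sqrt\rho\|_*\le\delta^{-1/2}\|\rho\|_*$ on $K_*$, while~\eqref{e:f} gives $\|f\|_*^2=\frac32w(0)\le\frac3{2\ep}$. By~\eqref{e:star},
\begin{equation}\label{e:starcoeff}
\|\alpha(Y)-\alpha(\ov Y)\|_*\le C\|Y-\ov Y\|_*,\qquad\|B(Y)\|_*^2\le\frac{C}{N\ep},\qquad Y,\ov Y\in K_*.
\end{equation}
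Write $A=A_0-\gamma P$, with $P(\rho,j):=(0,j)$. The group $S_0$ generated by $A_0$ translates $j\pm c\rho$ by $\pm ct$, so $\|S_0(t)u\|_*\le C\|u\|_*$. Gronwall's inequality, applied to the identity $S(t)u=S_0(t)u-\gamma\int_0^tS_0(t-s)PS(s)u\m s$, yields
\begin{equation}\label{e:stargroup}
\|S(t)u\|_*\le C\|u\|_*,\qquad|t|\le T.
\end{equation}
The same argument applies to $u\in\ell^2(\W)$, on which the groups act term by term.

\emph{Comparison with $Z$.} Let $m(t):=\int_0^{t\wedge\tau}S(-s)B(X(s))\m\beta(s)$. For $t\le\tau$,
\[
X(t)-Z(t)=\int_0^tS(t-s)\bigl[\alpha(X(s))-\alpha(Z(s))\bigr]\m s+S(t)m(t).
\]
We use~\eqref{e:starcoeff}, \eqref{e:stargroup} and Gronwall's inequality path by path. Since any arc of length $\ep$ is covered by three of the $I_i$, we obtain
\[
\sup_{t\le\tau}\|X(t)-Z(t)\|_*^p\le C_p\sup_{t\le T}\|m(t)\|_*^p\le C_p\sum_{i=1}^J\sup_{t\le T}\|m(t)\|_{I_i}^p.
\]
Each $\|\cdot\|_{I_i}$ is a Hilbert norm on $H^1(I_i;\R^2)$. For $s\le\tau$, the integrand $G(s):=S(-s)B(X(s))$ satisfies $\sum_n\|G_n(s)\|_{I_i}^2\le\|G(s)\|_*^2\le C/(N\ep)$. By~\eqref{e:bdg}, each of the $J\le C\ep^{-1}$ summands has expectation at most $C_p(N\ep)^{-p/2}$. Estimate~\eqref{e:sup} now follows from~\eqref{e:star}, \eqref{e:exit} and Markov's inequality.
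\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bielecki}
A.~Bielecki, Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires, \emph{Bull. Acad. Polon. Sci. Cl. III} 4 (1956), 261--264.

\bibitem{Brezis}
H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{CS23}
F.~Cornalba and T.~Shardlow, The regularised inertial Dean--Kawasaki equation: discontinuous Galerkin approximation and modelling for low-density regime, \emph{ESAIM Math. Model. Numer. Anal.} 57 (2023), 3061--3090.

\bibitem{CSZ19}
F.~Cornalba, T.~Shardlow and J.~Zimmer, A regularized Dean--Kawasaki model: derivation and analysis, \emph{SIAM J. Math. Anal.} 51 (2019), 1137--1187.

\bibitem{CSZ20}
F.~Cornalba, T.~Shardlow and J.~Zimmer, From weakly interacting particles to a regularised Dean--Kawasaki model, \emph{Nonlinearity} 33 (2020), 864--891; arXiv:1811.06448.

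\bibitem{CSZ21}
F.~Cornalba, T.~Shardlow and J.~Zimmer, Well-posedness for a regularised inertial Dean--Kawasaki model for slender particles in several space dimensions, \emph{J. Differential Equations} 284 (2021), 253--283; arXiv:2005.06014.

\bibitem{DPZ}
G.~Da~Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Dean}
D.~S.~Dean, Langevin equation for the density of a system of interacting Langevin processes, \emph{J. Phys. A} 29 (1996), L613--L617.

\bibitem{FG}
B.~Fehrman and B.~Gess, Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{FTT}
D.~Filipovi\'c, S.~Tappe and J.~Teichmann, Jump-diffusions in Hilbert spaces: existence, stability and numerics, \emph{Stochastics} 82 (2010), 475--520.

\bibitem{HS}
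E.~Hausenblas and J.~Seidler, A note on maximal inequality for stochastic convolutions, \emph{Czechoslovak Math. J.} 51 (2001), 785--790.

\bibitem{Kato}
T.~Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.

\bibitem{Kawasaki}
K.~Kawasaki, Microscopic analyses of the dynamical density functional equation of dense fluids, \emph{J. Stat. Phys.} 93 (1998), 527--546.

\bibitem{Klioba}
K.~Klioba, Strong convergence rates of tamed exponential Euler schemes for superlinear hyperbolic SPDEs, preprint (2026), arXiv:2609.08872.

\bibitem{KLR}
V.~Konarovskyi, T.~Lehmann and M.-K.~von Renesse, Dean--Kawasaki dynamics: ill-posedness vs.\ triviality, \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{Tappe}
S.~Tappe, Some refinements of existence results for SPDEs driven by Wiener processes and Poisson random measures, \emph{Int. J. Stoch. Anal.} (2012); arXiv:1907.02362.

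\end{thebibliography}

\end{document}
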